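# Exact bounds on the excitation spectrum and sound velocity in a cylindrical Bose-Einstein gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial sound mode of a cylindrical Bose-Einstein gas is studied within the Bogoliubov theory at $T=0$, with no approximation for the radial profile. The Thomas-Fermi velocity $c_Z=\sqrt{gn_0(0)/2m}$ is proved to be a strict upper bound at every density and in every radial trap that is concave in $r^2$. For a harmonic trap the whole lowest branch is shown to lie below the Bogoliubov curve of a uniform gas at half the peak density, and the factor one half is optimal at each wave number. Closed-form two-sided bounds are obtained for the sound velocity and the chemical potential. They show that $c/c_Z$ always exceeds $0.925$ and is not monotonic in the number of atoms per unit length.

---

Sound propagation is one of the most direct tests of the microscopic theory of Bose-Einstein condensation. In a uniform dilute gas of density $n_0$ the velocity is $\sqrt{gn_0/m}$, where $g=4\pi\hbar^2a/m$ and $a>0$ is the scattering length. A trapped gas has no single density. Since the measurement by Andrews *et al.* [1] on a cigar-shaped Na condensate, the velocity has usually been compared with the peak density $n_0(0)$.

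For a harmonic cylinder in the Thomas-Fermi approximation (TFA), Zaremba [2] found $c_Z=\sqrt{gn_0(0)/2m}$, as did Kavoulakis and Pethick [3] and Stringari [4]. Isoshima and Machida [5] went beyond TFA by a numerical solution in the Popov approximation. They found that $c$ depends also on the number $n_z$ of atoms per unit length. Their velocities stayed below $c_Z$, fell as $n_z$ increased, and rose when a quartic term was added to the trap.

It was later recognized that $c=c_Z$ holds in the weak-coupling limit as well [6,7]. Krämer, Menotti and Modugno [7] observed that $c_Z$ is accurate within 5% over the whole crossover. The dispersion at finite wave number has been computed in Refs. [8–10]. Gerbier [11] and Muñoz Mateo and Delgado [12] obtained the accurate interpolation $\mu\simeq\hbar\omega_0\sqrt{1+4an_z}$ for the chemical potential. Between the two limits these results rest on numerical data or on an ansatz. To our knowledge neither the sign nor the size of their errors has been established.

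Here we prove inequalities that hold at every density. They extend the numerical observation $c\le c_Z$ of Ref. [5] to a class of anharmonic traps and, in the harmonic trap, to all wave numbers. They also determine the sign of the error in the interpolation formula and bound its size. The use of the variable $r^2$ and of the logarithmic derivative of the ground state follows the theory of level ordering for the linear Schrödinger equation [13].

We consider a gas at $T=0$ which is infinite along $z$, and neglect the non-condensate. Energies are measured in $\hbar\omega_0$ and velocities in $\sqrt{\hbar\omega_0/m}$, where $\omega_0$ is the radial trap frequency. A prime denotes the derivative with respect to $t=m\omega_0r^2/2\hbar$, and a dot the derivative with respect to $\mu$. The potential $V(t)$ is smooth with $V'>0$, and $V=t$ is the harmonic trap. The Gross-Pitaevskii equation reads

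$$
A\phi=0,\qquad A=-\frac{d}{dt}\,t\,\frac{d}{dt}+V+n-\mu,\qquad n=\phi^2=\frac{gn_0(r)}{\hbar\omega_0}. \tag{1}
$$

It has a unique positive decaying solution for each $\mu$ between the one-particle ground level and $V(\infty)$ [14]. Integrals and scalar products are taken over $0<t<\infty$ unless indicated. We put

$$
\nu=n(0),\qquad N=\int n=2an_z,
$$

so that $c_Z^2=\nu/2$. The Bogoliubov equations for angular momentum $l=0$ and axial wave number $k$ are

$$
(A+e)(u+v)=\varepsilon(u-v),\qquad (B+e)(u-v)=\varepsilon(u+v),
$$

with $B=A+2n$ and $e=\hbar k^2/2m\omega_0$. Since $A\ge0$ and $B>0$, the lowest branch is given by

$$
\frac1{\varepsilon^2}=\max_F\frac{\langle F,(A+e)^{-1}F\rangle}{\langle F,(B+e)F\rangle}. \tag{2}
$$

As $e\to0$, the operator $e(A+e)^{-1}$ tends in norm to the projector on $\phi$. Differentiation of Eq. (1) gives $B\dot\phi=\phi$. Hence $\varepsilon^2/2e\to N/(2\langle\phi,\dot\phi\rangle)$, which is the known compressibility relation $c^2=N/\dot N$ [6,7].

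Our results are as follows. For every trap with $V''\le0$ and every $n_z>0$,

$$
c<c_Z. \tag{3}
$$

For the harmonic trap and every $n_z>0$,

$$
\frac{2an_z}{\mu}<c^2\le\frac{4an_z}{\mu+\sqrt{\mu^2-1}}, \tag{4}
$$

$$
0<\mu^2-1-4an_z<\ln\mu, \tag{5}
$$

$$
0<1-\frac{c^2}{c_Z^2}<\min\left\{an_z,\ \frac17,\ \frac{1+\ln(1+4an_z)}{1+8an_z}\right\}. \tag{6}
$$

Finally, in the harmonic trap the lowest branch obeys, for every $n_z>0$ and every $k\ne0$,

$$
\varepsilon(k)^2<\frac{\hbar^2k^2}{2m}\left(\frac{\hbar^2k^2}{2m}+gn_0(0)\right), \tag{7}
$$

written here in ordinary units. The coefficient of $gn_0(0)$ cannot be lowered at any $k$.

The derivations use the functions

$$
\psi=-\phi',\qquad y=\frac{\psi}{\phi},\qquad p=y',\qquad f=\frac{\dot\phi}{\phi},\qquad \zeta=\frac{\dot\phi}{\psi}=\frac fy .
$$

The maximum principle for $B\dot\phi=\phi$ gives $f>0$. Applied to $B\,\partial_x\phi=-(\partial_xV)\phi$ in the half plane $x>0$, together with Hopf's lemma, it gives $y>0$ for all $t\ge0$. We also use the standard behavior of a bound radial solution at infinity: $\phi$, $\dot\phi$ and their derivatives decay faster than any power of $t$, while $y$ and $1/y$ grow at most as a power. All boundary terms at infinity below therefore vanish. For $V=t$ the asymptotic expansion $y=1-(\mu-1)/2t+\cdots$ may be differentiated, so that $p\to0$.

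We begin with Eq. (3), and first show that $f'>0$. In terms of $J=tnf'$, the equation $B\dot\phi=\phi$ becomes

$$
J'=n(\dot n-1),\qquad \dot n=2nf. \tag{8}
$$

The function $J$ vanishes at $0$ and at $\infty$. If it were not positive in between, it would have a nonpositive interior minimum. There $J'=0$ and $f'\le0$, so $J''=2n(n'f+nf')<0$, which is impossible. Thus $f'>0$ for $t>0$. If $f'(0)=0$, the same calculation gives $J''(0)<0$ and makes $J$ negative near the origin. Hence $f'(0)>0$ as well.

Next we differentiate Eq. (1) with respect to $t$ and obtain

$$
B\psi=V'\phi+\psi'=G\phi,\qquad G=V'-y^2+p. \tag{9}
$$

Combining this with $B\dot\phi=\phi$ yields

$$
-(t\psi^2\zeta')'=\phi\psi\,(1-G\zeta). \tag{10}
$$

Let $\tau$ be any point with $\tau\zeta'(\tau)=0$. We divide Eq. (10) by $\zeta$ and integrate from $\tau$ to $\infty$. The left side becomes $-\int_\tau^\infty t\psi^2\zeta'^2/\zeta^2\le0$. Therefore

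$$
\int_\tau^\infty\frac{\phi\psi}{\zeta}\le\int_\tau^\infty(V'\phi\psi+\psi\psi')\le\frac n2\,(V'-y^2)\Big|_\tau ,
$$

where the last step uses $V''\le0$. Define $M(t)=\int_t^\infty\dot n$. Since $\int_\tau^\infty\phi\psi=n/2$ and $\int_\tau^\infty\phi\psi\zeta=M/2$, the Schwarz inequality gives

$$
M\ge\frac{n}{V'-y^2}>0\qquad\text{at }t=\tau. \tag{11}
$$

The central step is the positivity of

$$
\Theta=M-n\zeta,\qquad \Theta'=-n\zeta' .
$$

Suppose that $\Theta\le0$ somewhere. As $\Theta(\infty)=0$, it has a nonpositive minimum at some $\tau\ge0$. Either $\tau>0$, with $\zeta'=0$ and $\zeta''\le0$, or $\tau=0$, with $\zeta'\le0$. In both cases Eq. (11) applies, and Eq. (10) gives $G\zeta\le1$ at $\tau$. Moreover $0<f'=\zeta'y+\zeta p$ forces $p(\tau)>0$. Hence at $\tau$

$$
\zeta\le\frac1G<\frac1{V'-y^2}\le\frac Mn ,
$$

which contradicts $\Theta(\tau)\le0$. Thus $\Theta>0$ everywhere.

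Pairing $B\phi=2\phi^3$ with $\dot\phi$ gives $\int n\dot n=N$. Since $\dot n=-n'\zeta$, an integration by parts now yields

$$
0<\int(-n')\,\Theta=\nu\dot N-2N .
$$

This is $c^2<\nu/2$, and Eq. (3) is proved.

We now take $V=t$ and turn to Eqs. (4) and (5). The scaling property of the two-dimensional gas [15] takes the form $B(\phi/2+t\phi')=(\mu-2t)\phi$. We pair this with $\dot\phi$ and use $\langle\phi,\phi/2+t\phi'\rangle=0$ to get $\int M=\int t\dot n=\mu\dot N/2$. Also $\int M\dot n=\dot N^2/2$. With Eq. (8) and $(M/n)'=2y\Theta/n$, it follows that

$$
\frac{\dot N(\mu-\dot N)}2=\int M(1-\dot n)=-\int\frac Mn\,J'=2\int t\,y\,f'\,\Theta>0 .
$$

Thus $\dot N<\mu$. For the opposite direction, Eq. (1) at the origin gives $y_0\equiv y(0)=\mu-\nu$. Equation (11) at $\tau=0$ then shows that $y_0<1$ and

$$
\dot N\ge\frac{\mu-y_0}{1-y_0^2}\ge\frac{\mu+\sqrt{\mu^2-1}}2 ,
$$

the last expression being the minimum of the middle one over $0<y_0<1$. These two bounds on $\dot N$ are Eq. (4). The quantity $\Delta=\mu^2-1-2N$ vanishes in the ideal-gas limit $\mu\to1$, and it satisfies

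$$
0<\dot\Delta\le\mu-\sqrt{\mu^2-1}<1/\mu .
$$

Integration gives Eq. (5).

The remaining two results require pointwise information on the profile. Equation (1) is equivalent to the Riccati equation

$$
(ty)'-ty^2=\mu-t-n. \tag{12}
$$

We put $j=yn=-n'/2$ and $\sigma=(ty)''=tp'+2p$. Three successive differentiations give

$$
\sigma=y^2+2typ+2j-1, \tag{13}
$$

$$
\sigma'=2y\sigma+2tp^2+2pn-4y^2n, \tag{14}
$$

$$
\sigma''=(2p+4y^2)\sigma+2p^2+4tpp'+4typ^2+2n(p'-4yp). \tag{15}
$$

We first note that $p>0$. Equation (13) can be written as $(t^2np)'=tn\chi$ with $\chi=y^2+2yn-1$. The derivative $\chi'=2(y+n)p-4y^2n$ is negative wherever $p\le0$. As in the argument for $J$, the function $t^2np$ therefore has no nonpositive interior minimum. If $2p(0)=\chi(0)$ vanished, $t^2np$ would be negative near the origin. Hence $p>0$ for all $t\ge0$.

Second, we define

$$
Z=j-\sigma=1-y^2-2typ-j. \tag{16}
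$$

Equation (14) gives $(nZ)'=-np(n+2tp)<0$, and $nZ$ vanishes at infinity. Thus $Z>0$, and in particular $y<1$. At the origin $Z_0\equiv Z(0)=1-\mu y_0$. Adding the two forms in Eq. (16) gives $2Z_0=1-y_0^2-2p(0)$, so that $0<Z_0<1/2$.

Third, consider a local maximum of $p$, which may be one-sided at the origin. There $\sigma=2p$ and $\sigma'=tp''+3p'\le0$. Equations (14) and (16) then imply

$$
p(2y+n)\le2y^2n,\qquad 2p<j<1-y^2. \tag{17}
$$

The first inequality reads $p\le2y^2j/(2y^2+j)$. Consequently $P=\max p$ satisfies, with $y$ taken at the maximum,

$$
P<\min\left\{\frac{1-y^2}2,\ \frac{2y^2(1-y^2)}{1+y^2}\right\}\le\frac13 .
$$

Here the first entry is used for $y^2\ge1/3$ and the second for $y^2<1/3$. We also have $P<\nu/2=\int yn<N$.

We can now prove Eq. (6). Its left inequality is Eq. (3), and Eq. (4) gives $c^2/c_Z^2>2N/\mu\nu$. Pairing Eq. (9) with $\phi$ gives $\int n(1-y^2+p)=\nu^2/2$, while integration by parts gives $2\int ny^2=\nu y_0+\int np$. Together they yield

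$$
\mu\nu=2N+\int np\le(2+P)N .
$$

Hence $1-c^2/c_Z^2<P/(2+P)$, which is less than both $1/7$ and $N/2=an_z$. For the last entry in Eq. (6) we use $\mu\nu=\mu^2-1+Z_0$ and write

$$
1-\frac{2N}{\mu\nu}=\frac{\Delta+Z_0}{\mu^2-1+Z_0}<\frac{1+\ln\mu^2}{2\mu^2-1}.
$$

The inequality holds because the middle expression increases with $Z_0<1/2$ and with $\Delta<\ln\mu$. The right side decreases with $\mu^2$, and $\mu^2>1+4an_z$. This completes the proof of Eq. (6).

Let us now consider finite wave numbers. The key property of the profile is

$$
X\equiv\nu-n-4tp>0\qquad(t>0). \tag{18}
$$

From Eq. (16) we find $X'=2(Z-tp')$, so that $X(0)=0$ and $X'(0)>0$. Suppose that $X$ has a first positive zero $\tau$. Then $\tau p'(\tau)\ge Z(\tau)>0$. Since $j=Z+tp'+2p$, we also have $j(\tau)>2p(\tau)$. A contradiction is reached in three steps.

(i) We claim that $p\le p(\tau)$ on $[0,\tau]$. Otherwise the maximum of $p$ on this interval is attained at some $s<\tau$, and Eq. (17) gives $p(s)<2y(s)^2$. Since $y$ increases, $j'=n(p-2y^2)<0$ on $[s,\tau]$, so $j>2p(\tau)$ there. Using $X(s)\ge0$ we obtain

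$$
\nu-n(\tau)=\nu-n(s)+2\int_s^\tau j>4s\,p(s)+4(\tau-s)\,p(\tau)\ge4\tau p(\tau).
$$

This contradicts $X(\tau)=0$.

(ii) Let $s$ maximize $p'$ on $[0,\tau]$, so that $p'(s)>0$. If $s<\tau$, then $\sigma''=tp'''+4p''\le0$ at $s$. All terms of Eq. (15) other than the last are nonnegative there, and $2p^2>0$. Therefore $p'(s)<4y(s)p(s)\le4y(\tau)p(\tau)$, by step (i). Whether $s<\tau$ or $s=\tau$, it follows that

$$
p'\le p'(\tau)+4y(\tau)p(\tau)\qquad\text{on }[0,\tau].
$$

(iii) Equation (12) reads $\nu-n=t(1-y^2)+tp+y-y_0$. We substitute $1-y^2=2Z+tp'+2p+2typ$ from Eq. (16), and $y-y_0=tp-\int_0^ts\,p'(s)\,ds$. The result is the identity

$$
X=t^2p'+2tZ+2t^2yp-\int_0^ts\,p'(s)\,ds .
$$

By step (ii), $X(\tau)\ge\tau^2p'(\tau)/2+2\tau Z(\tau)>0$. This contradiction proves Eq. (18).

To obtain Eq. (7) we take $F=\psi$ in Eq. (2). Let $\psi_\parallel$ and $\psi_\perp$ be the parts of $\psi$ parallel and orthogonal to $\phi$, and put $\alpha=\langle\psi,A\psi\rangle/\|\psi_\perp\|^2$. Jensen's inequality gives

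$$
\langle\psi,(A+e)^{-1}\psi\rangle\ge\frac{\|\psi_\parallel\|^2}{e}+\frac{\|\psi_\perp\|^2}{e+\alpha}.
$$

It follows that

$$
e(e+\nu)\langle\psi,(A+e)^{-1}\psi\rangle-\langle\psi,(B+e)\psi\rangle\ge\frac{\alpha D_0+eD_\infty}{\alpha+e}, \tag{19}
$$

where

$$
D_0=\nu\|\psi_\parallel\|^2-\langle\psi,B\psi\rangle,\qquad D_\infty=\nu\|\psi\|^2-\langle\psi,(A+B)\psi\rangle .
$$

All wave numbers are thus controlled by two constants.

For the first constant, $\|\psi_\parallel\|^2=\nu^2/4N$, and Eq. (9) gives $\langle\psi,B\psi\rangle=\nu(1-y_0^2)/2$. Using $2N<\mu^2-1$ from Eq. (5), we find

$$
D_0>\frac{\nu}{4N}\left[(\mu-y_0)^2-(\mu^2-1)(1-y_0^2)\right]=\frac{\nu Z_0^2}{4N}>0 .
$$

For the second, we use $\langle\psi,A\psi\rangle=\int tnp^2$ and $[n(\nu-n)]'=-2yn(\nu-2n)$. Then Eq. (18) gives

$$
D_\infty=\int(\nu-2n)\,ny^2-2\int tnp^2=\frac12\int npX>0 .
$$

Equations (2) and (19) now yield $\varepsilon^2<e(e+\nu)$, which is Eq. (7).

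To see that this is optimal, note that $(A+e)^{-1}\le1/e$ in Eq. (2) implies $\varepsilon^2\ge e(e+b)$, where $b$ is the lowest eigenvalue of $B$. As $n_z\to0$ the profile $n/\nu$ tends to $\exp(-2t)$. First-order perturbation theory then gives $b/\nu\to2\int\exp(-4t)\big/\int\exp(-2t)=1$. Hence $(\varepsilon^2-e^2)/e\nu\to1$ uniformly in $k$.

We next discuss what these results imply for earlier calculations and for experiment.

(1) Dependence on $n_z$. In a harmonic trap $c/c_Z$ is a continuous function of $an_z$ alone. By Eq. (6) it is below one and tends to one at both ends, so it has an interior minimum. The decrease with $n_z$ reported in Ref. [5] must therefore reverse at $T=0$. For the Na parameters used there, $a=2.75$ nm and $n_z=2\times10^3$, $10^4$ and $2\times10^4/\mu$m, Eq. (6) gives $c/c_Z>0.952$, $0.986$ and $0.992$. The uniform bound $c/c_Z>\sqrt{6/7}$ is weaker than the numerical 5% estimate of Ref. [7], and we do not claim that $6/7$ is optimal.

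(2) Accuracy. Equation (5) shows that the formula of Refs. [11,12] always underestimates $\mu$. The relative width of the window (4) for $c^2$ is about $1/4\mu^2$ at large $\mu$. Reference [9] gives $\mu=2.2571$, $6.4324$ and $20.0431$ for $an_z=1$, $10$ and $100$. Inserting these values in Eq. (4), we obtain

$$
0.941<c<0.967,\qquad 1.763<c<1.769,\qquad 3.158<c<3.160 .
$$

The velocities quoted there from a numerical diagonalization are $0.95$, $1.77$ and $3.17$. The first two agree to the digits given, and the third is 0.3% above the window.

(3) Anharmonicity. Equation (3) covers every softening anharmonicity with $V''\le0$, including the Gaussian potential of an optical dipole trap. The velocity can exceed $c_Z$ only if $V''>0$ somewhere. Conversely, any positive quartic term, $V=t+\lambda t^2$ with $\lambda>0$, gives $c>c_Z$ at sufficiently low density. To see this, apply the proof of $p>0$ to the ideal-gas ground state, for which $\chi=y^2-V'$ and $\chi'=2yp-2\lambda$. For this profile

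$$
2\int n^2-\nu N=\frac12\int\frac{n(\nu-n)\,p}{y^2}>0 ,
$$

and $c^2=\int n^2/N$ to first order in $N$.

(4) Finite wavelength. Equation (7) states that the phase velocity is below $[c_Z^2+(\hbar k/2m)^2]^{1/2}$. In a harmonic trap it cannot reach the bulk value $\sqrt{gn_0(0)/m}$ unless $k$ exceeds the inverse healing length $\sqrt{8\pi an_0(0)}$. We have not proved Eq. (7) for anharmonic traps, and none of the bounds includes the thermal cloud or the axial confinement.

In conclusion, we have shown that half the peak density sets a strict upper limit on the sound velocity of a cylindrical condensate at every density and in every trap concave in $r^2$. In the harmonic trap it also bounds the entire lowest Bogoliubov branch, and the sound velocity and chemical potential are confined to explicit windows throughout the dimensional crossover. A long-wavelength velocity above $c_Z$ in a cold elongated gas would therefore indicate a trap that stiffens somewhere, or an effect outside the mean-field cylinder.

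---

[1] M. R. Andrews *et al.*, Phys. Rev. Lett. **79**, 553 (1997); **80**, 2967(E) (1998).

[2] E. Zaremba, Phys. Rev. A **57**, 518 (1998).

[3] G. M. Kavoulakis and C. J. Pethick, Phys. Rev. A **58**, 1563 (1998).

[4] S. Stringari, Phys. Rev. A **58**, 2385 (1998).

[5] T. Isoshima and K. Machida, arXiv:cond-mat/9712122.

[6] E. Taylor and E. Zaremba, Phys. Rev. A **68**, 053611 (2003).

[7] M. Krämer, C. Menotti, and M. Modugno, arXiv:cond-mat/0407014.

[8] P. O. Fedichev and G. V. Shlyapnikov, arXiv:cond-mat/0004039.

[9] S. Komineas and N. Papanicolaou, arXiv:cond-mat/0204136.

[10] C. Tozzo and F. Dalfovo, arXiv:cond-mat/0303206.

[11] F. Gerbier, arXiv:cond-mat/0401507.

[12] A. Muñoz Mateo and V. Delgado, Phys. Rev. A **75**, 063610 (2007).

[13] B. Baumgartner, H. Grosse, and A. Martin, Nucl. Phys. B **254**, 528 (1985).

[14] This is standard for the repulsive equation. See E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000) for confining traps, and H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986) for the uniqueness argument.

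[15] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).
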